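\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\begin{document}

\title{\bf The Most Magic State of Three Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The stabilizer fidelity of a quantum state is its largest squared
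overlap with a stabilizer state. We prove that its minimum over all states of
three qubits is $5/12$, and that the minimizers form a single Clifford orbit,
consisting of the $15360$ fiducial states of Hoggar's equiangular lines.
These are therefore the only three-qubit states that maximize the stabilizer
extent, the generalized robustness, or the relative entropy of magic.
We also solve the problem for two qubits, and we give bounds for four.
The proofs use restriction to eigenspaces of Pauli operators, and they
require no computer.
\end{abstract}

\tableofcontents

\section{Introduction}

Stabilizer states are the joint eigenvectors of maximal abelian subgroups of
the finite Heisenberg group that acts on $\C^{2^n}$. They form a finite
configuration in complex projective space, with $6$, $60$ and $1080$ points
for $n = 1,2,3$. In quantum computation, the distance of a state from this
configuration is a resource, known as {\em magic}. It is measured by the
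{\em stabilizer fidelity}
\begin{equation}
\label{eq:fidelity}
F(\psi) \,\,=\,\, \max \bigl\{\, |\langle s,\psi\rangle|^2 \,:\,
s \hbox{ is a stabilizer state} \,\bigr\}.
\end{equation}
Here, a {\em state} is a unit vector, considered up to a phase. The convex
dual of $F$ is the {\em stabilizer extent} $\xi$. Bravyi {\it et al.}~\cite{BBC}
showed that $\xi(\psi)$ bounds the cost of simulating, on a classical computer,
a Clifford circuit that consumes $\psi$.

This article concerns the states that are farthest from all stabilizer states.
We write $\mu_n$ for the minimum of $F$ over the states in $\C^{2^n}$.
Thus $\arccos \sqrt{\mu_n}$ is the covering radius of the stabilizer
configuration, and $1/\mu_n$ is the largest stabilizer extent of $n$ qubits.
Liu and Winter \cite[\S III]{LW} asked how large magic can be, and they showed
that $\mu_n$ lies between $2^{-n}$ and $n^2 2^{-n}$. To our knowledge, the
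exact value had been established only for $n=1$. We prove
\begin{equation}
\label{eq:main}
\mu_2 \,=\, \frac{2+\sqrt{3}}{6} \qquad \hbox{and} \qquad \mu_3 \,=\, \frac{5}{12},
\end{equation}
and we find all minimizers. For three qubits, these are the images under the
Clifford group~of
\begin{equation}
\label{eq:hoggar}
h \,\,=\,\, \frac{1}{\sqrt{12}} \,\bigl(-1+2i,\,1,\,1,\,1,\,1,\,1,\,1,\,1\bigr).
\end{equation}
We call them {\em Hoggar states}. The Heisenberg orbit of $h$ is Hoggar's
system of $64$ equiangular lines in $\C^8$ \cite{Hog}, in the coordinates of
Jedwab and Wiebe \cite{JW}.

The state $h$ has been the natural candidate since the work of Howard and
Campbell \cite{HC}, who found numerically that it maximizes a related measure,
the robustness of magic. The value $F(h) = 5/12$ is known; see \cite{TRW}.
What was missing is the matching bound for all other states. The fact that
stabilizer states form a $3$-design \cite{KG} gives $\mu_3 \geq 3/10$, by
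dividing the third moment of $|\langle s,\psi\rangle|^2$ by the second.
Erew and Goldstein \cite{EG} studied local extrema of $F$ at states with
Clifford symmetry. For the stabilizer R\'enyi entropies, which come from
power sums of Pauli expectations, Cuffaro and Fuchs \cite{CF} identified the
maximizers with fiducial states of equiangular lines, when these exist.
Ohta and Sakurai \cite{OS} obtained $15360$ such three-qubit states from the
Barnes--Wall lattice, and they left open whether there are more.
Our analysis of the equality case shows that their list is complete.

\smallskip

The known case of one qubit shows the objects in their simplest form.

\begin{example}[One qubit]
\label{ex:onequbit} \rm
A vector $\alpha = (\alpha_0,\alpha_1)$ in $\C^2$ has three real
{\em Bloch coordinates},
\begin{equation}
\label{eq:bloch}
x_X + i\, x_Y \,=\, 2\, \overline{\alpha_0}\, \alpha_1
\qquad \hbox{and} \qquad x_Z \,=\, |\alpha_0|^2 - |\alpha_1|^2 .
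\end{equation}
They form a vector of length $\|\alpha\|^2$ in $\R^3$. The six stabilizer states
are the vertices of the octahedron inscribed in the unit sphere, and we have
\begin{equation}
\label{eq:onequbit}
F(\alpha) \,\,=\,\, \frac{\|\alpha\|^2 + \max (|x_X|,|x_Y|,|x_Z|)}{2}
\,\,\geq\,\, \frac{3+\sqrt{3}}{6}\, \|\alpha\|^2 .
\end{equation}
Equality holds for the eight states with Bloch vectors
$(\pm 1,\pm 1,\pm 1)/\sqrt{3}$. These are the $T$-type magic states of
Bravyi and Kitaev \cite{BK}. They lie over the faces of the octahedron, so we
call them {\em face states}. Hence $\mu_1 = (3+\sqrt{3})/6$; see also \cite{LBT}. \qed
\end{example}

Our presentation proceeds by increasing number of qubits.
In Section~\ref{sec:slices} we split a state along the two eigenspaces of a
Pauli operator with largest expectation. That choice forces inequalities
between the two pieces. Section~\ref{sec:two} turns these into a lower bound for
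the fidelity of a two-qubit state in terms of its largest Pauli expectation.
This determines $\mu_2$.

Section~\ref{sec:three} contains our main result, Theorem~\ref{thm:three}.
It is a linear inequality between the fidelity and the largest Pauli
expectation of three qubits, and it implies $\mu_3 = 5/12$.
In Section~\ref{sec:hoggar} we show that all minimizers are Hoggar states,
and we count them.

Section~\ref{sec:extent} deduces the maxima of the stabilizer extent and of the
entropic measures of magic for mixed states. In Section~\ref{sec:next} we
prove $0.268 < \mu_4 < 0.329$, and we explain what our method leaves open.
This includes the numerical finding of \cite{HC} on the robustness of magic.

\section{From Pauli operators to slices} \label{sec:slices}

In this section we fix notation, and we prove the lemma that reduces the
number of qubits.

The space $\C^{2^n} = (\C^2)^{\otimes n}$ has the standard basis $e_\sigma$,
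indexed by $\sigma \in (\F_2)^n$. The inner product is antilinear in its first
argument. Let $\cP_n$ be the set of the $4^n-1$ tensor products, other than
the identity, of $n$ matrices taken from
\[
I = \begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix}, \quad
X = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \quad
Y = \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix}, \quad
Z = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
\]
These {\em Pauli operators} correspond to the non-zero vectors in the symplectic
space $(\F_2)^{2n}$. Two operators commute if and only if their vectors are
orthogonal. For any vector $\psi \in \C^{2^n}$ we set
\[
x_P(\psi) \,=\, \langle \psi, P \psi \rangle \qquad \hbox{and} \qquad
T(\psi) \,=\, \max_{P \in \cP_n} |x_P(\psi)| .
\]
We also use (\ref{eq:fidelity}) for vectors of any length, so that $F$ and $T$
are both homogeneous of degree two. The identity and the Pauli operators are an
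orthogonal basis for the Hermitian matrices. Expanding $\psi \psi^*$ in this
basis gives
\begin{equation}
\label{eq:parseval}
\sum_{P \in \cP_n} x_P(\psi)^2 \,=\, (2^n-1)\, \|\psi\|^4,
\qquad \hbox{and hence} \qquad T(\psi) \,\geq\, \frac{\|\psi\|^2}{\sqrt{2^n+1}} .
\end{equation}

A {\em Lagrangian} is a maximal set $L \subset \cP_n$ of commuting operators.
It has $2^n-1$ elements, and its $2^n$ joint eigenstates are stabilizer states.
If $s$ is one of these, and $\chi_s(P) = \pm 1$ is the eigenvalue of $P$ on $s$, then
\begin{equation}
\label{eq:overlap}
|\langle s,\psi \rangle|^2 \,\,=\,\, \frac{1}{2^n} \Bigl( \|\psi\|^2 +
\sum_{P \in L} \chi_s(P)\, x_P(\psi) \Bigr).
\end{equation}

The {\em Clifford group} consists of the unitary matrices that permute the
operators $\pm P$ under conjugation. It preserves $F$ and $T$. We need the
following standard facts; see \cite{Got}. The Clifford group is transitive on
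the operators $\pm P$, and it is transitive on the stabilizer states.
It contains the Hadamard matrix on each qubit, the controlled Pauli operators,
and the permutations of the basis $e_\sigma$ by ${\rm GL}_n(\F_2)$.
It also contains the diagonal operators
\begin{equation}
\label{eq:diagonal}
S_j \,:\, e_\sigma \mapsto i^{\sigma_j} e_\sigma \qquad \hbox{and} \qquad
CZ_{jk} \,:\, e_\sigma \mapsto (-1)^{\sigma_j \sigma_k} e_\sigma ,
\end{equation}
where $j \neq k$ and $\sigma_j \in \{0,1\}$. For $n=1$ it acts on Bloch vectors
by the rotations of the octahedron. In particular, it is transitive on face states.

Let $n \geq 2$. We write $\psi = e_0 \otimes \alpha + e_1 \otimes \beta$, and we call
$\alpha, \beta \in \C^{2^{n-1}}$ the {\em slices} of $\psi$. We say that $\psi$ is in
{\em normal position} if $x_{Z \otimes I \otimes \cdots \otimes I}(\psi) = T(\psi)$.
By transitivity on the operators $\pm P$, every state is Clifford equivalent
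to one in normal position.

\begin{lemma}
\label{lem:slice}
Let $\psi$ be a state in normal position, with slices $\alpha,\beta$, and let $t = T(\psi)$.
\begin{compactenum}[\rm (a)]
\item We have $\|\alpha\|^2 = (1+t)/2$, $\,\|\beta\|^2 = (1-t)/2$, and $F(\psi) \geq F(\alpha)$.
\item For every $Q \in \cP_{n-1}$, we have $|x_Q(\alpha)| + |x_Q(\beta)| \leq t$.
\item We have
$\,2 \sum_{Q \in \cP_{n-1}} |x_Q(\alpha)| \,\leq\, (4^{n-1}-1)\, t + 2^{n-1}-1$.
If equality holds here, then equality holds in {\rm (b)} for every $Q$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) The numbers $\|\alpha\|^2$ and $\|\beta\|^2$ have sum $1$ and difference $t$.
If $s$ is a stabilizer state, then so is $e_0 \otimes s$, and
$\langle e_0 \otimes s, \psi \rangle = \langle s, \alpha \rangle$.

(b) The sum $x_Q(\alpha) + x_Q(\beta)$ equals $x_{I \otimes Q}(\psi)$, and the difference
$x_Q(\alpha) - x_Q(\beta)$ equals $x_{Z \otimes Q}(\psi)$. Both are at most $t$ in absolute value.

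(c) We square the inequalities $|x_Q(\beta)| \leq t - |x_Q(\alpha)|$ and add them.
By (\ref{eq:parseval}), the result~is
\[
2t \sum_Q |x_Q(\alpha)| \,\,\leq\,\, (4^{n-1}-1)\, t^2 \,+\,
(2^{n-1}-1) \bigl( \|\alpha\|^4 - \|\beta\|^4 \bigr).
\]
Part (a) gives $\|\alpha\|^4 - \|\beta\|^4 = t$. Since $t>0$, we can divide by $t$.
\end{proof}

\begin{remark} \rm
Restriction to the two eigenspaces of a Heisenberg involution is a classical
device for theta functions and their invariant quartics; see
\cite[\S IX.5]{DO} and \cite[\S 5]{RSSS}. Liu and Liu \cite{LL} use it to study the
stabilizer polytope. Selecting Pauli operators of large expectation is part of
the learning algorithm of Chen {\it et al.}~\cite{CGYZ}. The sharp bounds below
depend on parts (b) and (c), where the smaller slice constrains the larger one. \qed
\end{remark}

\section{The least fidelity of two qubits} \label{sec:two}

We first state the answer for two qubits. We then derive a finer inequality,
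which proves this theorem and also serves as the input for three qubits.

\begin{theorem}
\label{thm:two}
Every two-qubit state $\varphi$ satisfies $F(\varphi) \geq (2+\sqrt{3})/6$.
Equality holds if and only if $\varphi$ is Clifford equivalent to a tensor
product of two face states.
\end{theorem}

Fix a two-qubit state $\varphi$ in normal position, with slices $\alpha, \beta \in \C^2$,
and set $r = T(\varphi)$. Let $a_1 \geq a_2 \geq a_3$ be the absolute values of the
Bloch coordinates of $\alpha$. Let $b_1,b_2,b_3$ be those of $\beta$, with the three
axes taken in the same order. Lemma~\ref{lem:slice} states that
\begin{equation}
\label{eq:ab}
a_1^2+a_2^2+a_3^2 = \frac{(1+r)^2}{4}, \qquad a_j + b_j \leq r, \qquad
a_1+a_2+a_3 \leq \frac{3r+1}{2}.
\end{equation}
If $r \leq 1/\sqrt{3}$, then we set $\delta = \sqrt{1-3r^2}$, and we compare $(a_1,a_2,a_3)$ with
\[
(c_1,c_2,c_3) \,\,=\,\, \frac{1}{6} \bigl( 3r+1+\delta,\,\, 3r+1+\delta,\,\, 3r+1-2\delta \bigr).
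\]

\begin{lemma}
\label{lem:compare}
Suppose $r \leq 1/\sqrt{3}$. Then $a_1 \geq c_1$. If $a_1 = c_1$, then
$a_j = c_j$ and $b_j = r - c_j$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
We have $\sum c_j = (3r+1)/2$ and
$\sum c_j^2 = \bigl((3r+1)^2 + 2 \delta^2\bigr)/12 = (1+r)^2/4$.
Assume $a_1 \leq c_1$, and set $d_j = c_j - a_j$. Then $d_1 \geq 0$, and
$d_2 \geq 0$ because $a_2 \leq a_1 \leq c_2$. The last inequality in (\ref{eq:ab})
says that $d_1+d_2+d_3 \geq 0$. Summation by parts now gives
\[
\sum a_j d_j \,\,=\,\, (a_1-a_2)\, d_1 + (a_2-a_3)(d_1+d_2) + a_3\, (d_1+d_2+d_3) \,\,\geq\,\, 0 .
\]
On the other hand, $0 = \sum c_j^2 - \sum a_j^2 = 2 \sum a_j d_j + \sum d_j^2$.
Therefore all $d_j$ are zero. So the last inequality in (\ref{eq:ab}) is an
equality, and Lemma~\ref{lem:slice} (c) implies $b_j = r - c_j$.
\end{proof}

\begin{proposition}
\label{prop:tradeoff}
Let $\varphi$ be any two-qubit state, and let $r = T(\varphi)$. Then $r \geq 1/2$ and
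$F(\varphi) \geq f(r)$, where
\begin{equation}
\label{eq:f}
f(r) \,\,=\,\, \begin{cases}
\,\bigl(4 + 6r + \sqrt{1-3r^2}\,\bigr)/12 & \hbox{for } \, 1/2 \leq r \leq 1/\sqrt{3}, \\
\,(3+\sqrt{3})(1+r)/12 & \hbox{for } \, 1/\sqrt{3} \leq r \leq 1.
\end{cases}
\end{equation}
If $r = 1/2$ and $\varphi$ is in normal position, then
\begin{equation}
\label{eq:rigid}
(a_1,a_2,a_3) = (1/2,\, 1/2,\, 1/4) \qquad \hbox{and} \qquad (b_1,b_2,b_3) = (0,\,0,\,1/4).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\varphi$ is in normal position. For $r \geq 1/\sqrt{3}$, the bound
follows from Lemma~\ref{lem:slice} (a) and (\ref{eq:onequbit}).
Now let $r \leq 1/\sqrt{3}$. Lemma~\ref{lem:compare} gives $c_1 \leq a_1 \leq r$, that is,
$\delta \leq 3r-1$. By squaring, we get $6r \leq 12 r^2$, and hence $r \geq 1/2$. Moreover,
\begin{equation}
\label{eq:chain}
F(\varphi) \,\,\geq\,\, F(\alpha) \,\,=\,\, \frac{1+r}{4} + \frac{a_1}{2}
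\,\,\geq\,\, \frac{1+r}{4} + \frac{c_1}{2} \,\,=\,\, f(r).
\end{equation}
If $r = 1/2$, then $(c_1,c_2,c_3) = (1/2,1/2,1/4)$. Since $c_1 \leq a_1 \leq r$, we have
$a_1 = c_1$, and the second assertion of Lemma~\ref{lem:compare} gives (\ref{eq:rigid}).
\end{proof}

The function $f$ is concave on the first interval in (\ref{eq:f}), and it is
strictly increasing on the second. At the endpoints of the first interval it
takes the values
\begin{equation}
\label{eq:endpoints}
f(1/2) \,=\, \frac{5}{8} \,=\, 0.625 \qquad \hbox{and} \qquad
f(1/\sqrt{3}) \,=\, \frac{2+\sqrt{3}}{6} \,=\, 0.6220\ldots
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By the preceding paragraph, $f$ attains its minimum only at $r = 1/\sqrt{3}$.
This proves the inequality.

For a product of two face states, $|x_P|$ equals $1/\sqrt{3}$ if one tensor factor
of $P$ is the identity, and it equals $1/3$ otherwise. A Lagrangian contains at
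most two operators of the first kind. So (\ref{eq:overlap}) bounds the fidelity
from above by $(1 + 2/\sqrt{3} + 1/3)/4 = (2+\sqrt{3})/6$.

Conversely, let $\varphi$ be a minimizer in normal position. Then $r = 1/\sqrt{3}$,
and (\ref{eq:chain}) forces $a_1 = c_1$. Since $\delta = 0$, Lemma~\ref{lem:compare}
shows that both slices are multiples of face states. After applying a Clifford
operator on the second qubit, the Bloch vector of $\alpha$ is a positive multiple of
$(1,1,1)$. A controlled Pauli operator fixes $\alpha$ and changes the signs of any
two Bloch coordinates of $\beta$. So we may assume that the Bloch vector of $\beta$
is a positive or a negative multiple of $(1,1,1)$.

{\it Case 1.} The multiple is positive. Then $\beta$ is proportional to $\alpha$, and
$\varphi = \gamma \otimes \theta$, where $\gamma$ is a state and $\theta$ is a face state.
Since $T(\gamma) \leq T(\varphi) = 1/\sqrt{3}$, also $\gamma$ is a face state.

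{\it Case 2.} The multiple is negative. Then $\alpha$ and $\beta$ are orthogonal
eigenvectors of $X+Y+Z$. Consider the three complex numbers
\[
z_Q \,\,=\,\, x_{X \otimes Q}(\varphi) + i\, x_{Y \otimes Q}(\varphi)
\,\,=\,\, 2 \langle \alpha, Q \beta \rangle \qquad \hbox{for } \, Q \in \{X,Y,Z\}.
\]
Their sum is zero. In the orthonormal basis given by $\alpha$ and $\beta$, the diagonal
entries of the unitary matrix $Q$ are $\pm 1/\sqrt{3}$. Hence
$|z_Q|^2 = 4 \|\alpha\|^2 \|\beta\|^2 \cdot (2/3) = 4/9$. It follows that the arguments of
the $z_Q$ differ by $120^\circ$. Modulo $90^\circ$ they are spaced $30^\circ$ apart,
so some $z_Q$ lies within $15^\circ$ of a coordinate axis. This implies
$r \geq (2/3) \cos 15^\circ > 1/\sqrt{3}$, a contradiction.
\end{proof}

\section{The least fidelity of three qubits} \label{sec:three}

For a state of three qubits, (\ref{eq:parseval}) says that $T(\psi) \geq 1/3$.
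Equality holds if and only if $|x_P(\psi)| = 1/3$ for all $63$ Pauli operators.
In that case $\psi$ is called a {\em fiducial state}, because its Heisenberg orbit
consists of $64$ equiangular lines. Here is our main result.

\begin{theorem}
\label{thm:three}
Every three-qubit state $\psi$ satisfies
\begin{equation}
\label{eq:three}
F(\psi) \,\,\geq\,\, \frac{31 + 27\, T(\psi)}{96} \,\,\geq\,\, \frac{5}{12}.
\end{equation}
We have $F(\psi) = 5/12$ if and only if $\psi$ is a fiducial state. The state $h$ in
{\rm (\ref{eq:hoggar})} is fiducial, and hence $\mu_3 = 5/12$.
\end{theorem}

\begin{proof}
We claim that the function in (\ref{eq:f}) satisfies
\begin{equation}
\label{eq:line}
f(r) \,\,\geq\,\, \frac{31-2r}{48} \qquad \hbox{for } \, 1/2 \leq r \leq 1 .
\end{equation}
By (\ref{eq:endpoints}), this is an equality at $r = 1/2$. At $r = 1/\sqrt{3}$ it says
$26 \geq 15 \sqrt{3}$, which is true because $676 > 675$. Between these two points
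it follows from concavity. For larger $r$, the left side increases and the
right side decreases. This proves (\ref{eq:line}).

Put $\psi$ in normal position, let $t = T(\psi)$, and let $\alpha \in \C^4$ be the first
slice. We apply Proposition~\ref{prop:tradeoff} and (\ref{eq:line}) to the state
$\alpha/\|\alpha\|$. By Lemma~\ref{lem:slice}, we have $\|\alpha\|^2 = (1+t)/2$ and
$T(\alpha) \leq t$. Therefore
\[
F(\psi) \,\,\geq\,\, F(\alpha) \,\,\geq\,\, \frac{31\, \|\alpha\|^2 - 2\, T(\alpha)}{48}
\,\,\geq\,\, \frac{31(1+t) - 4t}{96} \,\,=\,\, \frac{31+27t}{96}.
\]
Since $t \geq 1/3$, this proves (\ref{eq:three}). It also shows that $F(\psi) = 5/12$
forces $t = 1/3$. Conversely, if $t = 1/3$, then (\ref{eq:overlap}) gives
$F(\psi) \leq (1+7/3)/8 = 5/12$.

For completeness, we check that $h$ is fiducial. Write $\sqrt{12}\, h = u + c\, e_{000}$,
where $u$ is the all-ones vector and $c = -2+2i$. For $P \in \cP_3$, the number
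$\zeta = \langle e_{000}, P u \rangle$ is a fourth root of unity,~and
\[
12\, x_P(h) \,\,=\,\, \langle u, P u \rangle \,+\, 8\, \langle e_{000}, P e_{000} \rangle
\,+\, 2\, {\rm Re} (\overline{c}\, \zeta).
\]
If all tensor factors of $P$ lie in $\{I,X\}$, or if all lie in $\{I,Z\}$, then $\zeta = 1$
and the right side is $8-4 = 4$. Otherwise, the first two terms are zero, and
the third is $\pm 4$.
\end{proof}

\begin{remark} \rm
The value of $\mu_2$ alone does not suffice for this proof. Together with
Lemma~\ref{lem:slice} (a), it gives $\mu_3 \geq (2/3)\, \mu_2 = 0.4146\ldots$, which is less
than $5/12 = 0.4166\ldots$ The reason is that the two-qubit minimizers have a
Pauli expectation of size $1/\sqrt{3}$. By Lemma~\ref{lem:slice}~(b), they can occur
as the normalized first slice only when $t$ is well above $1/3$. \qed
\end{remark}

\section{Classification of the fiducial states} \label{sec:hoggar}

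In this section we list all states that attain the bound in Theorem~\ref{thm:three}.
The equivalence of all three-qubit fiducial states has been stated before, for
instance in \cite{Sta}. We know of no earlier proof, and their number is
described as undetermined in \cite[\S 6]{OS}.

\begin{theorem}
\label{thm:hoggar}
Every fiducial state of three qubits is Clifford equivalent to $h$.
There are precisely $15360$ such states.
\end{theorem}

We begin with the position of a fiducial state among the stabilizer states.
An {\em isotropic plane} is a triple $\{P,Q,R\}$ of commuting Pauli operators whose
product is a scalar $\kappa = \pm 1$. For three qubits there are $135$ Lagrangians
and $315$ isotropic planes, and every such plane lies in three Lagrangians;
see \cite[\S 6]{RSSS}.

\begin{proposition}
\label{prop:census}
The overlaps of a fiducial state $\psi$ with the $1080$ stabilizer states~are
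\begin{center}
\begin{tabular}{l|ccccc}
$|\langle s,\psi \rangle|^2$ & $5/12$ & $1/3$ & $1/6$ & $1/12$ & $0$ \\
\hline
{\rm number of states} $s$ & $72$ & $63$ & $252$ & $504$ & $189$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Fix a Lagrangian $L$. To each of its eight eigenstates $s$ we attach the sign
vector $\epsilon_s = (3 \chi_s(P)\, x_P(\psi))_{P \in L}$. By (\ref{eq:overlap}), the overlap with
$s$ equals $(3 + \sum_P \epsilon_s(P))/24$. The eight sign vectors form a coset of the
simplex code of length $7$, written multiplicatively. That code and its negative
together make up the Hamming code, which is perfect. So one of the $\epsilon_s$ has
$0$, $1$, $6$ or $7$ minus signs. The last two cases would give a negative overlap.
We say that $L$ has type A in the first case and type B in the second.
The eight overlaps are
\[
\hbox{type A:} \quad \tfrac{1}{12}\,(5,1,1,1,1,1,1,1), \qquad \qquad
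\hbox{type B:} \quad \tfrac{1}{12}\,(4,2,2,2,2,0,0,0).
\]

It remains to show that $63$ Lagrangians have type B. Define the sign of an
isotropic plane $\{P,Q,R\}$ to be $27 \kappa\, x_P x_Q x_R$. If the plane lies in $L$, then its
sign is $\epsilon_s(P) \epsilon_s(Q) \epsilon_s(R)$. Hence a Lagrangian of type A contains no
negative plane, and one of type B contains three. We now expand the cube of
$\psi \psi^* = ({\rm Id} + \sum_P x_P P)/8$ and take the trace. The terms from anticommuting
triples cancel, and we obtain
\[
64 \,\,=\,\, 1 \,+\, 3 \sum_{P \in \cP_3} x_P^2 \,+\, 6 \sum_{\{P,Q,R\}} \kappa\, x_P x_Q x_R .
\]
The first sum is $7$ by (\ref{eq:parseval}), so the sum over isotropic planes is $7$ as
well. Thus the $315$ signs add up to $189$, and $63$ planes are negative. Each
of these lies in three Lagrangians. By double counting, $63$ Lagrangians have
type B, and the other $72$ have type A.
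\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoggar}]
Let $D$ be the group generated by the diagonal operators (\ref{eq:diagonal}).
Its order is $4^3 \cdot 2^3 = 512$. We claim that the fiducial states that have
overlap $5/12$ with $e_{000}$ are precisely the states in the $D$-orbits of $h$ and of
its complex conjugate $\overline{h}$.

The states in these two orbits have that property. Conversely, let $\psi$ be such
a fiducial state, rescaled so that $\|\psi\|^2 = 12$. Then $x_P(\psi) = \pm 4$ for all $P$,
and $|\psi_0|^2 = 5$, where $0$ stands for $000$. By (\ref{eq:overlap}), the seven
diagonal Pauli operators have $x_P(\psi) = 4$. By (\ref{eq:overlap}) again,
$|\psi_\sigma|^2 = 1$ for all $\sigma \neq 0$.

Let $\sigma$ and $\tau$ be linearly independent in $(\F_2)^3$. After acting by
${\rm GL}_3(\F_2)$, we may suppose $\sigma = 001$ and $\tau = 010$. The state $\psi/\sqrt{12}$ is
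in normal position, and its normalized first slice~is
\[
\varphi \,\,=\,\, \frac{1}{\sqrt{8}}\, \bigl(\psi_0,\, \psi_\sigma,\, \psi_\tau,\, \psi_{\tau+\sigma}\bigr).
\]
Lemma~\ref{lem:slice} (b) gives $T(\varphi) \leq 1/2$. Since $x_{Z \otimes I}(\varphi) = (6-2)/8 = 1/2$,
the state $\varphi$ is in normal position too, and (\ref{eq:rigid}) applies. So the
absolute Bloch coordinates of $(\psi_0,\psi_\sigma)$ and $(\psi_\tau,\psi_{\tau+\sigma})$ are $(4,4,2)$ and
$(0,0,2)$, up to a common permutation of the axes. The $Z$-coordinate of
$(\psi_0,\psi_\sigma)$ is $4$. By (\ref{eq:bloch}), this leaves two possibilities:
\begin{equation}
\label{eq:dichotomy}
\begin{matrix}
\hbox{either} & \overline{\psi_0}\, \psi_\sigma \in \{\pm 1 \pm 2i\} & \hbox{and} &
\overline{\psi_\tau}\, \psi_{\tau+\sigma} = \pm 1, \smallskip \\
\hbox{or} & \overline{\psi_0}\, \psi_\sigma \in \{\pm 2 \pm i\} & \hbox{and} &
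\overline{\psi_\tau}\, \psi_{\tau+\sigma} = \pm i.
\end{matrix}
\end{equation}

Any two distinct non-zero vectors in $(\F_2)^3$ can be written as $\tau$ and $\tau+\sigma$.
Hence we can choose the phase of $\psi$ so that all $\psi_\sigma$ with $\sigma \neq 0$ are fourth
roots of unity. Then $\psi_0$ is a Gaussian integer of norm $5$. Multiplying $\psi$ by
$i$ if necessary, we have $\psi_0 \in \{\pm 1 \pm 2i\}$. Define $\ell \colon (\F_2)^3 \to \F_2$ by
$\ell(\sigma) = 1$ if $\psi_\sigma = \pm i$, and $\ell(\sigma) = 0$ otherwise. The first line of
(\ref{eq:dichotomy}) holds if and only if $\ell(\sigma) = 0$. Thus (\ref{eq:dichotomy}) says that
$\ell(\tau) + \ell(\tau+\sigma) = \ell(\sigma)$, so $\ell$ is linear. A suitable product of the
operators $S_j$ therefore makes $\psi_\sigma = \pm 1$ for all $\sigma \neq 0$.

Replacing $\psi$ by $-\psi$ if necessary, we assume that the product of these seven
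signs is $1$. The operators $S_j^2$ and $CZ_{jk}$ preserve this product. We use them
to make $\psi_\sigma = 1$ for the six vectors $\sigma$ of weight one or two. Then
$\psi_{111} = 1$ as well. Finally, $x_{X \otimes I \otimes I}(\psi) = 2\, {\rm Re}(\psi_0) + 6$ must be $\pm 4$, so
$\psi_0 = -1 \pm 2i$. This proves the claim.

Every fiducial state has overlap $5/12$ with some stabilizer state, and the
Clifford group moves that stabilizer state to $e_{000}$. So every fiducial state
is equivalent to $h$ or to $\overline{h}$. The Hadamard matrix on all three qubits sends
$u + c\, e_{000}$ to $(c\, u + 8\, e_{000})/\sqrt{8}$. Since $|c|^2 = 8$, this is a multiple of
$u + \overline{c}\, e_{000}$. Hence $h$ and $\overline{h}$ are equivalent.

The group $D$ acts freely on its two orbits, because no coordinate of $h$ is zero.
The orbits are distinct, because the invariant $(\psi_0/\psi_{001})^4$ takes the two
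values $-7 \pm 24 i$. So each stabilizer state has overlap $5/12$ with precisely
$1024$ fiducial states. By Proposition~\ref{prop:census}, the number of fiducial
states is $1080 \cdot 1024/72 = 15360$.
\end{proof}

\section{The stabilizer extent and mixed states} \label{sec:extent}

We now pass to other measures of magic. The stabilizer extent $\xi(\psi)$ of
\cite{BBC} is the minimum of $(\sum_s |\lambda_s|)^2$ over all ways of writing
$\psi = \sum_s \lambda_s s$ as a complex linear combination of stabilizer states.

\begin{corollary}
\label{cor:extent}
The largest stabilizer extent of a three-qubit state is $12/5$, and it is
attained precisely at the Hoggar states. For two qubits it is $6(2-\sqrt{3})$,
and it is attained precisely on the Clifford orbit of a product of two face states.
\end{corollary}

\begin{proof}
The function $\sqrt{\xi}$ is the norm whose unit ball is the convex hull of the
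stabilizer states with all their phases. Its dual norm is $\sqrt{F}$. Hence, as in \cite{BBC},
\[
\xi(\psi) \,\,=\,\, \max_{\|\omega\| = 1} \frac{|\langle \omega, \psi \rangle|^2}{F(\omega)} .
\]
For a state $\psi$, the ratio is at most $1/\mu_n$. It equals $1/\mu_n$ if and only if
$\omega$ is proportional to $\psi$ and $F(\psi) = \mu_n$. Now apply
Theorems \ref{thm:two}, \ref{thm:three} and \ref{thm:hoggar}.
\end{proof}

Let ${\rm STAB}$ be the convex hull of the projectors $ss^*$ onto stabilizer states.
For a density matrix $\rho$, let $\Pi_\rho$ be the projector onto its range.
The {\em min-} and {\em max-relative entropies of magic}~are
\[
D_{\min}(\rho) = -\log_2 \max_{\eta \in {\rm STAB}} {\rm tr}(\Pi_\rho\, \eta),
\qquad
D_{\max}(\rho) = \log_2 \min \{ \lambda : \rho \preceq \lambda \eta, \,\, \eta \in {\rm STAB} \}.
\]
The number $2^{D_{\max}(\rho)} - 1$ is the {\em generalized robustness} of $\rho$.
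The relative entropy of magic lies between $D_{\min}$ and $D_{\max}$.
We refer to \cite{LBT} and \cite[\S II]{LW} for these notions.

\begin{corollary}
\label{cor:mixed}
Let $M$ be any function on three-qubit density matrices that satisfies
$D_{\min} \leq M \leq D_{\max}$. Then $M(\rho) \leq \log_2 (12/5)$ for all $\rho$, with equality if and
only if $\rho$ is the projector onto a Hoggar state.
\end{corollary}

\begin{proof}
If $\psi = \sum_s \lambda_s s$, then the Cauchy--Schwarz inequality gives
$\psi\psi^* \preceq (\sum_s |\lambda_s|) \sum_s |\lambda_s|\, ss^*$. So $\psi \psi^* \preceq \xi(\psi)\, \eta$ for some
$\eta \in {\rm STAB}$. For any convex decomposition $\rho = \sum_j p_j\, \psi_j \psi_j^*$ into
states, this implies
\[
2^{D_{\max}(\rho)} \,\,\leq\,\, \sum_j p_j\, \xi(\psi_j) \,\,\leq\,\, 12/5 .
\]
Suppose that $\rho$ is not the projector onto a Hoggar state. There are only
finitely many Hoggar states, so the range of $\rho$ contains some other state.
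That state occurs with positive weight in some decomposition of $\rho$, and then
the last inequality is strict by Corollary~\ref{cor:extent}. For a Hoggar
state $\psi$, we have $D_{\min}(\psi\psi^*) = -\log_2 F(\psi) = \log_2(12/5)$.
\end{proof}

\section{Next steps: four qubits and robustness} \label{sec:next}

Lemma~\ref{lem:slice} holds for any number of qubits. One more application of it
confines $\mu_4$ to a short interval.

\begin{proposition}
\label{prop:four}
The least stabilizer fidelity of four qubits satisfies
\[
0.2688\ldots \,=\, \frac{31 + 5\sqrt{17}}{192} \,\,\leq\,\, \mu_4 \,\,\leq\,\,
\frac{5(3+\sqrt{3})}{72} \,=\, 0.3286\ldots
\]
\end{proposition}

\begin{proof}
By \cite[Proposition 1]{BBC}, the stabilizer extent is multiplicative on tensor
products of states of at most three qubits each. The product of $h$ with a face
state thus has extent $1/(\mu_3 \mu_1)$. Hence $\mu_4 \leq \mu_3 \mu_1$, which is the upper bound.

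Let $\psi$ be a four-qubit state in normal position, with first slice $\alpha$. By
(\ref{eq:parseval}), the number $t = T(\psi)$ is at least $1/\sqrt{17}$.
From (\ref{eq:parseval}) and Lemma~\ref{lem:slice} (c) we get
\[
T(\alpha) \,\,\geq\,\, \frac{\sum_Q x_Q(\alpha)^2}{\sum_Q |x_Q(\alpha)|}
\,\,\geq\,\, \frac{7 (1+t)^2/4}{(63t+7)/2} \,\,=\,\, \frac{(1+t)^2}{2(9t+1)} \,\,=:\,\, g(t).
\]
Theorem~\ref{thm:three}, applied to $\alpha/\|\alpha\|$, now gives
$96\, F(\psi) \geq 31(1+t)/2 + 27\, g(t)$. The right side is increasing for
$t \geq 1/\sqrt{17}$, because $9t+1 > 3$ there, and so
\[
-g'(t) \,\,=\,\, \frac{7-2t-9t^2}{2(9t+1)^2} \,\,<\,\, \frac{7}{18} \,\,<\,\, \frac{31}{54}.
\]
At $t = 1/\sqrt{17}$ we have $g(t) = t$, and this yields the lower bound.
\end{proof}

We have not determined $\mu_4$, and we have no reason to expect that either bound
in Proposition~\ref{prop:four} is sharp.

A second open problem concerns the {\em robustness of magic} $\mathcal{R}(\rho)$. This is
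the minimum of $\sum_s |y_s|$ over all real decompositions $\rho = \sum_s y_s\, ss^*$. It differs
from the generalized robustness, and it is not covered by Corollary~\ref{cor:mixed}.
The computations in \cite{HC} indicate that its maximum for three qubits is
$\mathcal{R}(hh^*) = 19/5$. By linear programming duality, this means that every Hermitian
$8 \times 8$-matrix $W$ with $|\langle s, W s \rangle| \leq 1$ for all stabilizer states has operator
norm at most $19/5$. Theorem~\ref{thm:three} proves this for the matrices
$W = 2\, \psi\psi^*/F(\psi) - {\rm Id}$. We do not know a proof for arbitrary $W$.

\end{document}
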